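\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Optimal stability for the logarithmic Calder\'on problem]{Optimal stability in the Calder\'on problem for the logarithmic Schr\"odinger equation}
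\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the modulus of continuity in the Calder\'on problem for $\log(-\Delta)+q$ with bounded potentials, in every dimension. One measurement with an arbitrary nonzero exterior input determines $q$, without any eigenvalue condition. A data error $\eps$ causes an error $O(1/\log|\log\eps|)$ in every Sobolev norm of negative order, and we find the exact asymptotic constant for each weighted average of $q$. The double logarithmic rate cannot be improved even if the whole partial Dirichlet-to-Neumann map is measured and only the mean value of $q$ is sought.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The problem of recovering a coefficient of an elliptic equation from boundary measurements goes back to Calder\'on \cite{Cal80}. For $-\Delta+q$ in dimension $n\ge3$, the Dirichlet-to-Neumann (DN) map determines $q$ \cite{SU87}. The inverse map has a logarithmic modulus of continuity \cite{Ale88}, and the logarithm cannot be removed \cite{Man01}. An $L^\infty$ bound on the potentials suffices for such an estimate if the error is measured in $H^{-1}$.

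The picture is similar for $(-\Delta)^s+q$, $0<s<1$, with exterior measurements. Uniqueness is due to \cite{GSU20}. Logarithmic stability, including the case of bounded potentials in norms of negative order, was proved in \cite{RS20}, and exponential instability in \cite{RS18}; see also \cite{KRS21,BCR24}. Uniqueness and stability from one measurement were obtained in \cite{GRSU20} and \cite{Rul21}, and measurements at one point are treated in \cite{HL26}.

This article concerns the \emph{logarithmic Laplacian} $L=\log(-\Delta)$ of Chen and Weth \cite{CW19}, which is the Fourier multiplier with symbol $2\log|\xi|$. Using the unique continuation property (UCP) from \cite{CHW23}, Harrach, Lin and Weth \cite[Theorem 1.1]{HLW} proved that the partial DN map of $L+q$ determines $q\in L^\infty(\Omega)$. They assume that $q+\lambda_1(\Omega)$ has a positive lower bound, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $L$. Their theorem is qualitative, and they ask whether one measurement is enough. We are not aware of an earlier stability estimate for this problem.

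\medskip
\noindent\textbf{Mathematical formulations and main results.}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain, let $\Omega_e=\R^n\setminus\overline\Omega$, and let $W_1,W_2\Subset\Omega_e$ be nonempty open sets. Fix real numbers $a<b$ and put
\[
\cQ=\{q\in L^\infty(\Omega): a\le q\le b\}.
\]
For $q\in\cQ$ we consider weak solutions of
\begin{equation}\label{eq:main}
\begin{cases}(L+q)u=0&\text{in }\Omega,\\ u=f&\text{in }\Omega_e.\end{cases}
\end{equation}
We call $q$ \emph{nonresonant} if $0$ is not a Dirichlet eigenvalue of $L+q$. In that case \eqref{eq:main} has a unique solution, and the DN map is $\Lambda_qf=Lu|_{\Omega_e}$.

\begin{enumerate}[label=\textbf{(IP)}]
\item \textbf{Inverse Problem.} How accurately is $q\in\cQ$ determined by one measurement, or by all measurements, known up to an error $\eps$?
\end{enumerate}

Our first result needs no assumption on the spectrum of $L+q$ or on the sign of $f$.

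\begin{theorem}[Stability from one measurement]\label{thm:stability}
Let $0\ne f\in C_c^\infty(W_1)$ and $s,\delta>0$. There are $\eps_0,\alpha>0$ with the following property. Let $q_1,q_2\in\cQ$, let $u_j$ be any solution of \eqref{eq:main} with $q=q_j$, and suppose that
\[
\|Lu_1-Lu_2\|_{L^2(W_2)}\le\eps,\qquad 0<\eps\le\eps_0 .
\]
Then, for all $\phi\in H^s(\R^n)$,
\begin{equation}\label{eq:stability}
\Big|\int_\Omega(q_1-q_2)\phi\,dx\Big|\le(1+\delta)\frac{(b-a)^2}{8}\,\frac{\|\phi\|_{L^1(\Omega)}}{\log|\log\eps|}+\frac{\|\phi\|_{H^s(\R^n)}}{|\log\eps|^{\alpha}} .
\end{equation}
In particular $\|(q_1-q_2)1_\Omega\|_{H^{-s}(\R^n)}\le C/\log|\log\eps|$, and $Lu_1=Lu_2$ in $W_2$ implies $q_1=q_2$.
\end{theorem}

To discuss sharpness, let $\omega_f(\eps,\phi)$ and $\omega(\eps,\phi)$ be the suprema of $|\int_\Omega(q_1-q_2)\phi\,dx|$ over all nonresonant $q_1,q_2\in\cQ$ with
\[
\|(\Lambda_{q_1}-\Lambda_{q_2})f\|_{L^2(W_2)}\le\eps\qquad\text{and}\qquad\|\Lambda_{q_1}-\Lambda_{q_2}\|_{L^2(W_1)\to L^2(W_2)}\le\eps,
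\]
respectively.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $\phi\in H^s(\R^n)$ for some $s>0$.
\begin{enumerate}[(i)]
\item For every $0\ne f\in C_c^\infty(W_1)$,
\[
\lim_{\eps\to0}\omega_f(\eps,\phi)\log|\log\eps|=\frac{(b-a)^2}{8}\|\phi\|_{L^1(\Omega)} .
\]
\item There is $c(n)>0$, depending only on $n$, such that all limit points of $\omega(\eps,\phi)\log|\log\eps|$ as $\eps\to0$ lie between
\[
c(n)(b-a)^2\|\phi\|_{L^1(\Omega)}\qquad\text{and}\qquad\tfrac18(b-a)^2\|\phi\|_{L^1(\Omega)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
One may take $\phi=1$ on $\Omega$. If $a>-\lambda_1(\Omega)$, every $q\in\cQ$ satisfies the hypothesis of \cite{HLW}, so $1/\log|\log\eps|$ is the optimal rate in the uniqueness theorem of that paper. We do not determine the exact constant in (ii). Under a H\"older bound on the potentials one logarithm suffices, see Remark \ref{rem:holder}.
\end{remark}

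The second logarithm has a simple heuristic explanation. An oscillation of $q$ with frequency $K$ and variance $v$ acts on slowly varying functions like the constant $-v/(2\log K)$. One measurement resolves frequencies up to about $|\log\eps|$, and $v\le(b-a)^2/4$.

Theorem \ref{thm:stability} combines quantitative unique continuation with a doubling estimate, as in \cite{Rul21}. The additional point is that solutions are almost constant on most small cubes. Theorem \ref{thm:optimal}(ii) is the hardest part. The entropy method of \cite{Man01,KRS21} does not apply to a single scalar functional of $q$. We create the oscillation gradually and keep the data almost fixed by corrections on a small set, which is chosen by maximizing a Jacobian determinant. This choice is modelled on the classical construction of Auerbach bases. A deformation with almost constant data is also used, for a scattering problem, in \cite{Pha26}.

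\medskip
\noindent\textbf{Organization of this article.} Section \ref{sec:prelim} collects the tools, and Section \ref{sec:forward} treats the Dirichlet problem and the DN map. Theorem \ref{thm:stability} is proved in Section \ref{sec:stability} and Theorem \ref{thm:optimal} in Section \ref{sec:optimal}.

\section{Preliminaries}\label{sec:prelim}

Functions are real unless stated otherwise, and operators are extended complex linearly. We write $\|\cdot\|_p$ for $L^p$ norms, and $C,c$ for positive constants that may change.

\subsection{The logarithmic Laplacian and its function spaces}
The energy space $\HH$ consists of all $v\in L^2(\R^n)$ with $\int|\log|\xi||\,|\widehat v|^2d\xi<\infty$, and $\HH_0(O)$ is the subspace of functions that vanish outside $O$. An equation in $O$ is always tested against $\HH_0(O)$, and solutions of \eqref{eq:main} are taken in $\HH$.

We recall some facts from \cite{CW19} and \cite[Section 2]{HLW} about functions supported in a fixed bounded set. For these, $\|v\|_\HH^2$ is comparable to
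\[
\iint_{|x-y|<1}\frac{|v(x)-v(y)|^2}{|x-y|^{n}}\,dx\,dy,
\]
the embedding into $L^2$ is compact, and $\langle Lv,v\rangle\ge c\|v\|_\HH^2-C\|v\|_2^2$. In particular, such functions stay in $\HH$ after multiplication by a Lipschitz function and, if they are bounded, by the indicator of a ball or a cube. With $c_n=\pi^{-n/2}\Gamma(n/2)$ one has
\begin{equation}\label{eq:kernel}
\langle Lv,v'\rangle=-c_n\iint\frac{v(y)v'(x)}{|x-y|^n}\,dx\,dy\qquad\text{if }vv'=0 .
\end{equation}

\begin{proposition}[UCP, {\cite[Theorem 5.1]{CHW23}}]\label{prop:ucp}
If $(1+|x|)^{-n}u\in L^1(\R^n)$ and $u=Lu=0$ in a nonempty open set, then $u=0$.
\end{proposition}

\subsection{A localized operator}
For $0<h<1$, a comparison of symbols gives
\[
L=A_h+\lambda_h-J_h,\qquad A_h=\int_0^{h^2}(1-e^{t\Delta})\frac{dt}t,\qquad J_h=\int_{h^2}^\infty e^{t\Delta}\frac{dt}t,
\]
where $\lambda_h=2\log(1/h)+\Gamma'(1)$. By the formula for the heat kernel,
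\[
A_hv(x)=\int(v(x)-v(x+y))a_h(y)\,dy,\qquad 0<a_h(y)\le C|y|^{-n}e^{-|y|^2/(8h^2)},
\]
and the kernel of $J_h$ satisfies $|\nabla^jJ_h(y)|\le C_j(h+|y|)^{-n-j}$. The symbol of $J_h$ is positive, has a logarithmic singularity at $0$, and is at most $e^{-h^2|\xi|^2}$ for $h|\xi|\ge1$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $O$ be a bounded Lipschitz domain, $|q|\le M$, $h\le h_0(n,M)$, and $\beta(x)=\kappa e^{|x-x_0|/h}$ with $\kappa>0$. Let $v$ be the sum of a compactly supported element of $\HH$ and a smooth function whose gradient grows at most polynomially. If $|(A_h+\lambda_h+q)v|\le\lambda_h\beta$ in $O$ and $|v|\le\beta$ outside $O$, then $|v|\le2\beta$ a.e.
\end{lemma}

\begin{proof}
Since $|\beta(x+y)-\beta(x)|\le\beta(x)(e^{|y|/h}-1)$, we have $|A_h\beta|\le C\beta$. So $(A_h+\lambda_h+q)(\pm v-2\beta)\le0$ in $O$ for small $h$. Test with $(\pm v-2\beta)_+\in\HH_0(O)$. The contribution of $A_h$ is nonnegative and $\lambda_h+q>0$, so the test function vanishes.
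\end{proof}

\subsection{Two classical facts}
Let $O\subset\mathbb C^N$ be open and connected, let $O'\Subset O$, and let $E\subset O\cap\R^N$ be a real ball. There are $C$ and $\vartheta\in(0,\frac12]$ such that all holomorphic $g$ satisfy
\begin{equation}\label{eq:two}
\sup_{O'}|g|\le C\|g\|_{L^1(E)}^\vartheta\big(\sup_O|g|\big)^{1-\vartheta}.
\end{equation}
This is the two constants theorem, applied in each variable after interpolating between $\|g\|_{L^1(E)}$ and the Cauchy bound for $\nabla g$.

Next, let $Y_{l\iota}$ be a real basis of the homogeneous harmonic polynomials of degree $l$, orthonormal for the probability measure on $\mathbb S^{n-1}$. Write $(t)_j=t(t+1)\cdots(t+j-1)$. For $|x||y|<1$,
\begin{equation}\label{eq:gegen}
\begin{gathered}
(1-2x\cdot y+|x|^2|y|^2)^{-t}=\sum_{l,j,\iota}\kappa_{lj}(t)\,|x|^{2j}Y_{l\iota}(x)\,|y|^{2j}Y_{l\iota}(y),\\
\kappa_{lj}(t)=\frac{(t)_{l+j}\,(t+1-n/2)_j}{(n/2)_{l+j}\;j!}.
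\end{gathered}
\end{equation}
This is Gegenbauer's connection formula \cite[\S18.18(iv)]{DLMF} combined with the addition theorem. For $n=1$ only $l=0,1$ occur, and it is the binomial series. Note that $\kappa_{lj}(n/2)=1$.

\section{The forward problem}\label{sec:forward}

\subsection{The Dirichlet problem}
By the Fredholm alternative, for nonresonant $q$ the operator $L+q$ has an inverse $R_q:L^2(\Omega)\to\HH_0(\Omega)$, which is compact on $L^2(\Omega)$. All constants outside a discrete set are nonresonant.

\begin{lemma}\label{lem:weak}
Let $q$ be nonresonant and let $V_j\to0$ weakly$^*$ in $L^\infty(\Omega)$. For large $j$, the potentials $q+V_j$ are nonresonant and $R_{q+V_j}$ is bounded on $L^2(\Omega)$, uniformly in $j$.
\end{lemma}

\begin{proof}
By compactness, $R_qV_jR_q\to0$ in norm. Hence $(V_jR_q)^2\to0$, and $1+V_jR_q$ has a uniformly bounded inverse.
\end{proof}

\begin{lemma}[Regularity]\label{lem:reg}
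Let $v\in\HH_0(\Omega)$ solve $(L+q)v=g\in L^\infty(\Omega)$, where $|q|\le M$. Then $v$ is continuous in $\Omega$, and
\begin{equation}\label{eq:sup}
\|v\|_\infty\le C\lambda_h^{-1}\big(\|g\|_\infty+h^{-n/2}\|v\|_2\big)\qquad\text{for }h\le h_0(n,M).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:sup}, apply Lemma \ref{lem:max} to $(A_h+\lambda_h+q)v=g+J_hv$ with every center $x_0$. Now fix $x_0\in\Omega$ and put $v_h=J_hv(x_0)/\lambda_h=O(1)$. Since $|\nabla J_hv|\le C/h$, we have $|(A_h+\lambda_h)(v-v_h)|\le C(1+|x-x_0|/h)$ in $\Omega$. For small $h$, Lemma \ref{lem:max} gives $|v-v_h|\le C/\lambda_h$ in $B_h(x_0)$. This proves continuity.
\end{proof}

\subsection{The DN map}
Let $W\subset\Omega_e$ be a finite union of nonoverlapping closed cubes that contains $W_1\cup W_2$. We take the cubes small compared with $\dist(W,\Omega)$. Define
\[
\cE:L^2(W)\to L^2(\Omega),\qquad\cE f(x)=c_n\int_W\frac{f(y)}{|x-y|^n}\,dy .
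\]
By \eqref{eq:kernel}, for nonresonant $q$ and $f$ supported in $W$ the solution of \eqref{eq:main} is $f+R_q\cE f$. Also $Lw=-\cE^*w$ in $W$ for $w\in\HH_0(\Omega)$. Thus, on $L^2(W)$,
\begin{equation}\label{eq:DN}
\Lambda_{q_1}-\Lambda_{q_2}=-\cE^*(R_{q_1}-R_{q_2})\cE .
\end{equation}

From now on $D$ is a large integer, which will be close to $|\log\eps|$. Consider the functions on $W$ that are polynomials of degree at most $D$ in each variable on each cube. Legendre polynomials give an orthonormal basis $f_1,\dots,f_{k_D}$ of this space, with $D\le k_D\le CD^n$ and $\|f_i\|_\infty\le CD^{n/2}$. Let $\Pi_D$ be the orthogonal projection onto it. Taylor expansion of $|x-y|^{-n}$ in $y$ on each cube shows that
\begin{equation}\label{eq:rank}
\|\cE(1-\Pi_D)\|\le Ce^{-D}.
\end{equation}
In the opposite direction, data of accuracy $e^{-D}$ control the frequencies well below $D$. The proof quantifies the Kelvin transform argument of M.~Riesz \cite{Rie38}.

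\begin{lemma}[Low frequencies]\label{lem:low}
Let $w\in\HH_0(\Omega)$ satisfy $\|w\|_2\le C_0$ and $\|Lw\|_{L^2(W_2)}\le C_0e^{-D}$. For every real $m>0$,
\[
\Big|\int w\psi\,dx\Big|\le C_mC_0D^{-m}\|\psi\|_{C^m(\R^n)} .
\]
\end{lemma}

\begin{proof}
Assume $C_0=1$ and $0\in W_2$. The function $g(y)=\int w(x)|x-y|^{-n}dx$ is holomorphic and bounded in a fixed complex ball around $0$. By \eqref{eq:two}, its homogeneous Taylor polynomials satisfy $|g_j|\le C^{j+1}e^{-\vartheta D}$ on $\mathbb S^{n-1}$. If $P$ is a homogeneous polynomial of degree $j$, then \eqref{eq:gegen} with $t=n/2$ shows that $\int w|x|^{-n}P(x/|x|^2)\,dx$ is the mean of $g_jP$ over $\mathbb S^{n-1}$.

Fix a ball $B$ that contains $\mathbb S^{n-1}$ and the image of $\Omega$ under $x\mapsto x/|x|^2$. For every polynomial $P$ of degree at most $N$ we get
\[
\Big|\int w|x|^{-n}P(x/|x|^2)\,dx\Big|\le C^{N+1}e^{-\vartheta D}\sup_B|P| .
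\]
By Jackson's theorem we can choose $P$ with $\sup_B|P|\le C_m\|\psi\|_{C^m}$ and $|\psi-|x|^{-n}P(x/|x|^2)|\le C_mN^{-m}\|\psi\|_{C^m}$ in $\Omega$. Take $N=\lfloor cD\rfloor$ with $c$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}

We begin with a Carleman estimate. The use of half-integer powers together with the subtraction of a Taylor polynomial comes from \cite{JK85}; see \cite{Pra26} for the fractional Laplacian. The unweighted analogue is Beckner's logarithmic uncertainty principle \cite{Bec95}.

\begin{lemma}[Carleman estimate]\label{lem:carleman}
Let $v\in\HH$ have compact support in $\R^n\setminus\{0\}$, let $k\in\mathbb N$, and let $P$ be the Taylor polynomial of degree $k$ of $Lv$ at $0$. With $w_k=|x|^{-n-2k-1}$ and a constant $C_n$ independent of $k$,
\[
\langle Lv-P,vw_k\rangle\ge\int\Big(2\log\frac1{|x|}-C_n\Big)v^2w_k\,dx .
\]
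\end{lemma}

\begin{proof}
By density and orthogonality we may take $v=v_l(r)Y$, where $r=|x|$, $v_l\in C_c^\infty(0,\infty)$, and $Y=Y(x/r)$ is a spherical harmonic of degree $l$. For $-n<\Re z<0$ the Fourier transform of $r^zY$ is
\[
i^{-l}2^{z+n}\pi^{n/2}\frac{\Gamma((n+l+z)/2)}{\Gamma((l-z)/2)}|\xi|^{-z-n}Y .
\]
Differentiation in $z$ gives $(L+2\log r)(r^zY)=m_l(z)r^zY$, where
\[
m_l(z)=2\log2+\frac{\Gamma'}{\Gamma}\Big(\frac{n+l+z}2\Big)+\frac{\Gamma'}{\Gamma}\Big(\frac{l-z}2\Big).
\]
The Mellin transform $\wt v(z)=\int_0^\infty v_l(r)r^{-z-1}dr$ is entire and decays rapidly on vertical lines, and
\[
(L+2\log r)v=\frac Y{2\pi i}\int_{\Re z=-n/2}m_l(z)\wt v(z)r^z\,dz .
\]
Move the contour to $\Re z=k+\frac12$. The poles $z=l+2j\le k$ contribute a polynomial of degree at most $k$. It equals $P$, because the remaining integral is $O(r^{k+1/2})$. On the new contour both arguments of $\Gamma'/\Gamma$ have distance at least $\frac14$ from the poles. So $\Re m_l\ge-C_n$ there, by Stirling's formula and the reflection formula. Plancherel's theorem on this contour gives the claim.
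\end{proof}

Let $\cU$ be the set of all $u$ with $\|u\|_{L^2(\R^n)}=1$ that solve \eqref{eq:main} for some $q\in\cQ$, with a multiple of $f$ as exterior value. It is bounded in $\HH$ and, by Lemma \ref{lem:reg}, in $L^\infty$. Since $\cQ$ is weakly$^*$ compact, $\cU$ is compact in $L^2$. Hence Proposition \ref{prop:ucp} gives
\begin{equation}\label{eq:compact}
\inf\{\|u\|_{L^2(B_r(x_0))}:u\in\cU,\ x_0\in\overline\Omega\}>0\qquad\text{for each }r>0 .
\end{equation}

\begin{proposition}[Doubling up to the boundary]\label{prop:doubling}
There are $k\in\mathbb N$ and $C,c,r_1>0$ such that, for $u\in\cU$, $x_0\in\overline\Omega$ and $r\le r_1$,
\begin{equation}\label{eq:doubling}
cr^{k+1}\le\int\frac{r^{k+1}|u(y)|}{(r+|y-x_0|)^{n+k+1}}\,dy\le C\|u\|_{L^\infty(B_r(x_0))} .
\end{equation}
\end{proposition}

\begin{proof}
The first inequality follows from $\|u\|_1\ge c$. For the second, assume $x_0=0$ and put
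\[
v_0=u1_{B_r},\qquad v=u-v_0,\qquad\ell(x)=1+\log_+\frac1{|x|},\qquad Y^2=\int\ell v^2w_k\,dx .
\]
Fix $r_0<\dist(\Omega,\supp f)$ such that $2\log(1/|x|)-C_n-|a|-|b|\ge\ell(x)$ in $B_{r_0}$. We have $Lu=-qu$ in $\Omega$ and $|Lu|\le C$ on $\supp f$. So Lemma \ref{lem:carleman} gives
\[
Y^2\le C_0r_0^{-2k}+|\langle Lv_0,vw_k\rangle|+\int|Pv|w_k\,dx .
\]
By \eqref{eq:compact}, $Y^2\ge c_0(r_0/2)^{-2k}$ for small $r$. Here $C_0$ and $c_0$ do not depend on $k$. We fix $k$ so large that $C_0r_0^{-2k}\le Y^2/2$, and from now on let constants depend on $k$.

Put $S=\|u\|_{L^\infty(B_{2r})}$, $I=r^{k+1}\int|v||y|^{-n-k-1}dy$ and $\|P\|=\sup_{B_r}|P|$. Then
\begin{gather*}
\lambda_rI^2\le Cr^{2k+1}Y^2,\qquad r^{2k+1}\int|Pv|w_k\,dx\le C\|P\|I,\\
r^{2k+1}|\langle Lv_0,vw_k\rangle|\le C(S^2+SI).
\end{gather*}
The first bound is the Cauchy--Schwarz inequality, and the second uses $|P(x)|\le C\|P\|(|x|/r)^k$ for $|x|\ge r$. The third follows from \eqref{eq:kernel} and $\int_{B_r}\int_{B_{2r}\setminus B_r}|x-y|^{-n}\le Cr^n$.

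It remains to bound $\|P\|$. In $B_{r/2}$ we have $|Lv-P|\le CI$. Since $\Omega$ is Lipschitz, $\Omega\cap B_{r/2}$ contains a ball of radius $cr$. Let $\chi\ge0$ be a fixed bump function rescaled to that ball, and let $\varphi=\chi P$. Then $\int P\varphi\ge cr^n\|P\|^2$, $|L\varphi|\le C\lambda_r\|P\|$, and $\int\varphi Lv=-\int qu\varphi-\int v_0L\varphi$. Hence $\|P\|\le C(\lambda_rS+I)$.

Altogether $\lambda_rI^2\le C(S^2+\lambda_rSI+I^2)$. For small $r$ this gives $I\le CS$, and \eqref{eq:doubling} follows with $2r$ in place of $r$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $u\in\cU$, let $r$ be small, and let $Q\subset\Omega$ be a cube of side $2r$ whose center has distance at least $r^{1/2}$ from $\p\Omega$. There is a polynomial $P$ of degree at most $k$ with $\sup_Q|u-P|\le C\lambda_r^{-1}\sup_Q|u|$.
\end{lemma}

\begin{proof}
Let the center be $0$, put $S=\sup_Q|u|$, and let $P$ be the Taylor polynomial of degree $k$ of $\lambda_r^{-1}J_ru$ at $0$. By \eqref{eq:doubling}, $|\nabla^{k+1}J_ru(x)|\le CSr^{-k-1}(1+|x|/r)^{n+k+1}$. Therefore
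\[
|J_ru-\lambda_rP|\le CSe^{|x|/r}.
\]
Test $J_ru=(A_r+\lambda_r+q)u$ with $\varphi=\chi P$, where $\chi$ is a bump function on $B_r$. Since $|A_r\varphi|\le C\|P\|e^{-|x|/r}$, \eqref{eq:doubling} yields $\|P\|\le CS$. Consequently
\[
|(A_r+\lambda_r+q)(u-P)|=|J_ru-\lambda_rP-(A_r+q)P|\le CSe^{|x|/r}\quad\text{in }\Omega .
\]
Outside $\Omega$ we have $|x|\ge r^{1/2}$. As $S\ge cr^{k+1}$, it follows that $|u-P|\le\lambda_r^{-1}Se^{|x|/r}$ there. Now apply Lemma \ref{lem:max}.
\end{proof}

\begin{proposition}[Almost constant solutions]\label{prop:cubes}
There is $\alpha_0>0$ such that, for $u\in\cU$ and small $r$, the domain $\Omega$ is covered up to measure $Cr^{\alpha_0}$ by cubes $Q\subset\Omega$ of the grid $r\Z^n$ on which
\begin{equation}\label{eq:good}
|u-u_Q|\le C\lambda_r^{-1}|u_Q|\quad\text{for a constant }u_Q\text{ with }|u_Q|\ge cr^{k+1}.
\end{equation}
In particular, $u\neq0$ a.e.\ in $\Omega$.
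\end{proposition}

\begin{proof}
Let $N$ be a large integer, and choose $j_0$ so that $rN^{j_0}$ is comparable to $r^{1/3}$. Start from the cubes of the grid $rN^{j_0}\Z^n$ that lie in $\Omega$ at distance at least $r^{1/7}$ from $\p\Omega$. They cover $\Omega$ up to measure $Cr^{1/7}$. Subdivide $j_0$ times, splitting each cube into $N^n$ children. For a child $Q'$ of $Q$, Lemma \ref{lem:poly} and the equivalence of norms on polynomials give
\[
\osc_{Q'}u\le\frac{C_1}N\osc_Qu+\frac C{\lambda_r}\sup_Q|u|,
\]
where $C_1$ depends only on $n$ and $k$.

Fix $N\ge8C_1$, put $\theta(Q)=\osc_Qu/\sup_Q|u|\le2$, and call $Q$ good if $\theta(Q)\le\frac12$. Every cube has a good child, namely one that contains a maximum point of $|u|$. If $Q$ is good, then $|u|\ge\frac12\sup_Q|u|$ on $Q$. So all its children satisfy
\[
\theta(Q')\le\tfrac12\theta(Q)+C/\lambda_r
\]
and are good. After $\lfloor j_0/2\rfloor$ subdivisions, the proportion of cubes that are not good is therefore at most $(1-N^{-n})^{\lfloor j_0/2\rfloor}\le Cr^{\alpha_0}$. The final descendants of the good ones have $\theta\le2^{-j_0/2}+C/\lambda_r\le C/\lambda_r$. The lower bound for $|u_Q|$ comes from \eqref{eq:doubling}.
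\end{proof}

We need one more operator. Given $\delta\in(0,\frac14)$, put $h=D^{-1+\delta}$. Let $\varrho$ be an even Schwartz function with $1_{B_1}\le\widehat\varrho\le1_{B_2}$, and let $\varrho_h=h^{-n}\varrho(\cdot/h)$. Let $T$ be the multiplier with symbol $(1-\widehat\varrho(h\xi))/(2\log|\xi|)$. Then
\begin{equation}\label{eq:T}
v=\varrho_h*v+TLv,\qquad T1=0,\qquad0\le T\le\frac1{2(1-\delta)\log D}\quad\text{on }L^2 .
\end{equation}
We write $O(D^{-\infty})$ for quantities that are $O(D^{-N})$ for every $N$. Integration by parts shows that $\varrho_h$, the kernel of $T$, and all their derivatives are $O(D^{-\infty})$ in $L^1\cap L^2$ of the set $\{|x|\ge D^{-1+2\delta}\}$.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $D=\lfloor|\log\eps|\rfloor$ and $r=D^{-1+3\delta}$. Assume $\|u_1\|_2\ge\|u_2\|_2$, and divide both solutions by $\|u_1\|_2\ge\|f\|_2$. Lemma \ref{lem:low} then applies to $w=u_1-u_2$. In particular $\varrho_h*w=O(D^{-\infty})$.

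Let $Q$ be a cube on which \eqref{eq:good} holds for both $u_1$ and $u_2/\|u_2\|_2$, and let $u_Q$ be the constant for $u_1$. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, $|\nabla^j\zeta|\le C_jh^{-j}$ and $\dist(\supp\zeta,\p Q)\ge2D^{-1+2\delta}$, such that $\zeta=1$ on $Q$ outside a set of measure $CD^{-\delta}|Q|$. On $\supp\zeta$, the function $\bar u=\varrho_h*u_1$ satisfies
\[
\bar u=u_Q(1+O(\lambda_r^{-1})),\qquad|\nabla^j\bar u|\le C_jh^{-j}|u_Q| .
\]
Since $\varrho_h*u_2=\bar u+O(D^{-\infty})$, we also have $u_2=u_Q(1+O(\lambda_r^{-1}))$ on $Q$.

Put $\psi=\zeta/\bar u$, $\bar q=(a+b)/2$ and $g_j=(q_j-\bar q)1_Q$. By the equations, Lemma \ref{lem:low} and the bound $\|L\psi\|_{C^m}\le C_m\|\psi\|_{C^{m+1}}$,
\begin{equation}\label{eq:first}
\int(g_1u_1-g_2u_2)\psi\,dx=-\int w\,(L+\bar q)\psi\,dx=O(D^{-\infty}).
\end{equation}
The distribution $Lu_j+1_Qq_ju_j$ is bounded in $H^{-1}(\R^n)$ and vanishes inside $Q$. Moreover $T1_Q=O(D^{-\infty})$ on $\supp\zeta$. Thus \eqref{eq:T} gives
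\[
\|u_j-\bar u+u_QTg_j\|_{L^2(\supp\zeta)}\le C\lambda_r^{-2}|u_Q|\,|Q|^{1/2}.
\]
It follows that
\[
\int g_j\zeta=\int g_ju_j\psi-\int g_j(u_j-\bar u)\psi=\int g_ju_j\psi+\langle Tg_j,g_j\rangle+O(\lambda_r^{-2}|Q|).
\]
As $|g_j|\le(b-a)/2$, both numbers $\langle Tg_j,g_j\rangle$ lie between $0$ and $(b-a)^2|Q|/(8(1-\delta)\log D)$. Subtracting and using \eqref{eq:first}, we find
\[
\frac1{|Q|}\Big|\int_Q(q_1-q_2)\,dx\Big|\le\frac{(b-a)^2}{8(1-\delta)\log D}+\frac C{(\log D)^2}.
\]

Multiply this by $|\int_Q\phi|$ and sum over $Q$. Replacing $\phi$ by its averages on the cubes costs $Cr^{\min(s,1/2)}\|\phi\|_{H^s}$, by the fractional Poincar\'e inequality. The uncovered part of $\Omega$ contributes at most $Cr^{\alpha_0/2}\|\phi\|_2$. After renaming $\delta$, this proves \eqref{eq:stability}. Uniqueness follows by letting $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:holder}
If $q_1,q_2$ are also bounded in $C^m(\overline\Omega)$ with $0<m<1$, then $\|q_1-q_2\|_\infty\le C|\log\eps|^{-\alpha}$ for some $\alpha>0$. Indeed, let $\zeta\geq0$ be a bump function on a cube $Q$ of side $r$ on which $u_1$ satisfies \eqref{eq:good}. By Lemma \ref{lem:low},
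\[
\int(q_1-q_2)u_1\zeta=-\int w(L+q_2)\zeta=O(D^{-m}r^{-2}).
\]
So $|q_1-q_2|\le Cr^m+CD^{-m}r^{-n-k-3}$ on $Q$. Every point of $\Omega$ is within $Cr^{\alpha_0/n}$ of such a cube, and we take for $r$ a small power of $1/D$.
\end{remark}

\section{Optimality}\label{sec:optimal}

The upper bounds in Theorem \ref{thm:optimal} follow from Theorem \ref{thm:stability}. For the lower bounds we construct pairs of potentials whose data differ by at most $Ce^{-D}$, and take $D=\lceil\log(C/\eps)\rceil$.

\subsection{One measurement}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(i)]
Let $0<\beta<(b-a)/2$. Choose a nonresonant constant $q_*$ with $[q_*-\beta,q_*+\beta]\subset(a,b)$, and let $u_*$ be the corresponding solution of \eqref{eq:main}. The set $\{x\in\Omega:u_*(x)\ne0\}$ is open and has full measure in $\Omega$. Let $E$ be a finite union of closed cubes in this set.

Consider the functions $\sigma$ with values in $[-1,1]$ that are constant on each grid cube of side $1/(D\log D)$ contained in $E$, and zero elsewhere. Put $g=\beta\sigma u_*$ and $w=-R_{q_*}g$, and impose the linear conditions
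\[
\int\sigma\phi\,dx=0,\qquad\langle w,\cE f_i\rangle=0\quad(1\le i\le k_D).
\]
Take an extreme point $\sigma$ of the resulting nonempty polytope. It equals $\pm1$ on all but at most $k_D+1$ of the cubes, so $\sigma^2\to1_E$ in measure as $D\to\infty$.

By \eqref{eq:rank}, $\|Lw\|_{L^2(W)}\le Ce^{-D}$. Lemma \ref{lem:low} and compactness give $\|w\|_2\to0$, and then \eqref{eq:sup} gives $\|w\|_\infty\to0$. Since $g=-(L+q_*)w$ in $\Omega$, Lemma \ref{lem:low} also shows that $\widehat g(\xi)=O(D^{-\infty})$ for $|\xi|\le2D^{1-\delta}$. On the other hand, $\|g(\cdot+y)-g\|_2\to0$ uniformly for $|y|\le D^{-1-\delta}$, so $\widehat g\to0$ in $L^2(\{|\xi|\ge D^{1+\delta}\})$. Therefore
\[
\limsup_{D\to\infty}\|(2\log D)Tg-g\|_2\le C\delta .
\]
By \eqref{eq:T}, $w=-T(g+q_*w)+O(D^{-\infty})$ on $E$. As $\delta$ is arbitrary, $(2\log D)w+g\to0$ in $L^2(E)$.

Define $q=q_*$ outside $E$ and
\[
q=q_*+\frac g{u_*+w}=q_*+\beta\sigma-\frac{\beta\sigma w}{u_*+w}\qquad\text{on }E .
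\]
For large $D$ we have $q\in\cQ$, and $q$ is nonresonant by Lemma \ref{lem:weak}. The solution for $q$ is $u_*+w$, so $\|(\Lambda_q-\Lambda_{q_*})f\|_{L^2(W_2)}\le Ce^{-D}$. Furthermore
\[
2\log D\int_\Omega(q-q_*)\phi\,dx\longrightarrow\beta^2\int_E\phi\,dx .
\]
Apply this to two sets $E_\pm$ for which $\int_{E_+}\phi-\int_{E_-}\phi$ is close to $\|\phi\|_{L^1(\Omega)}$, and let $\beta\to(b-a)/2$.
\end{proof}

\subsection{Oscillating potentials}
For the rest of the paper, $\beta=(b-a)/4$, and $q_*$ is a nonresonant constant within $\beta/2$ of $(a+b)/2$. We put
\[
K=D^{N_0},\qquad\lambda=2\log K+q_*,
\]
where $N_0$ is large and will depend only on $n$. The integer $D$ is large in terms of all fixed parameters. In the notation $D^{O(1)}$ the exponent depends only on $n$, and \emph{not on $N_0$}. A quantity is \emph{negligible} if it is $O(e^{-ND})$ for every $N$.

The cubes of the grid $D^{-6}\Z^n$ are called \emph{blocks}, and $jB$ is the concentric dilate of a block $B$. By rescaling two fixed functions whose Fourier transforms are $O(e^{-|\xi|^{1/2}})$, we obtain a partition of unity $\chi_B\ge0$ with $\supp\chi_B\subset2B$, and cutoffs $\zeta_B$ with $1_{4B}\le\zeta_B\le1_{5B}$. Let $\cT$ be the set of amplitudes
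\[
\tau=\sum_{9B\subset\Omega}t_B\chi_B,\qquad0\le t_B\le\beta,
\]
and define
\begin{equation}\label{eq:V}
U_\tau=1+\lambda^{-1}\tau\cos(Kx_1),\qquad V_\tau=-\frac{\tau\cos(Kx_1)}{U_\tau}.
\end{equation}
Then $\p V_\tau/\p\tau=-\cos(Kx_1)/U_\tau^2$. As $D\to\infty$, $V_\tau\to0$ weakly$^*$, uniformly in $\tau$. By Lemma \ref{lem:weak} there is $\delta_0>0$ such that $R_q$ is uniformly bounded on $L^2(\Omega)$ for
\begin{equation}\label{eq:family}
q=q_*+V_\tau+S,\qquad\tau\in\cT,\quad S\in L^\infty(\Omega;\mathbb C),\quad\|S\|_\infty\le2\delta_0 .
\end{equation}
For real $S$ it is also uniformly bounded on $L^\infty(\Omega)$, by Lemma \ref{lem:reg}.

The next result bounds the variation of $u/U_\tau$ at scale $1/K$ by the response of $u$ to perturbations of much lower frequency. It is essential that the size of $u$ away from the point $x$ enters only with an exponentially small factor.

\begin{proposition}\label{prop:key}
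There are $N_1<N_2$, depending only on $n$, such that the following holds for $N_0\ge N_1+N_2$. Let $9B\subset\Omega$, and let $q$ be as in \eqref{eq:family} with $S$ real and $S=0$ on $9B$. Let $u$ solve \eqref{eq:main} with $f\in\operatorname{span}\{f_i\}$ and $\|f\|_\infty\le1$. For $\eta$ in the annulus $\mathcal A=\{D^{N_1}\le|\eta|\le D^{N_2}\}$ put $p_\eta=\zeta_Be^{i\eta\cdot x}$.
\begin{enumerate}[(i)]
\item $R_q(p_\eta u)$ is negligible on $\Omega\setminus7B$.
\item For $x\in3B$ and $|y-x|\le\pi/K$,
\begin{gather*}
\Big|\frac{u(y)}{U_\tau(y)}-\frac{u(x)}{U_\tau(x)}\Big|\le\frac{D^{O(1)}}K\,\sigma,\\
\text{where}\quad\sigma=|u(x)|+\int_{\mathcal A}|R_q(p_\eta u)(x)|\,d\eta+e^{-2D}.
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
We assume $N_1\ge20$, and fix $N_1$ and $N_2$ in Step 4.

\emph{Step 1: a model on $\R^n$.} Let $\cW$ be the Wiener algebra of functions with integrable Fourier transform. Keep the terms of $\tau$ whose supports meet $9B$, and restrict the Fourier transform of their sum to $|\xi|\le D^9$. The resulting function $\wt\tau$ is real and bounded in $\cW$, and $\wt\tau-\tau$ is negligible on $9B$. Hence
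\[
\wt V=\sum_{j=1}^D(-1)^j\lambda^{1-j}\big(\wt\tau\cos(Kx_1)\big)^j
\]
is bounded in $\cW$, has its spectrum within $D^{10}$ of $K\Z e_1$, and differs negligibly from $V_\tau$ on $9B$.

Put $h=D^{-8}$, $P=A_h+\lambda_h+q_*$, and
\[
\cG=\sum_{j=0}^D(-P^{-1}\wt V)^jP^{-1}.
\]
On $\cW$ and on $L^2$ the norm of $P^{-1}$ is $O(1/\log D)$, so $(P+\wt V)\cG-1$ has negligible norm. Lemma \ref{lem:max} yields the following \emph{localization principle}: if $V$ is real and bounded, $\|v\|_\infty\le D^{O(1)}$, and $(P+V)v$ is negligible in a ball of radius $D^{-6}/2$, then $v$ is negligible at its center.

Let $g$ be the part of $J_hu$ with frequencies $|\xi|\le D^9$, and let $\wt u=\cG g$. Then $\|\wt u\|_\cW\le D^{O(1)}$, and the spectrum of $\wt u$ lies within $2D^{11}$ of $K\Z e_1$. We have $(P+V_\tau)u=J_hu$ in $9B$, and $J_hu-g$ is negligible. By the localization principle, $u-\wt u$ is negligible on $7B$.

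Let $\bar u$ be the part of $\wt u$ with frequencies $|\xi|\le K/2$, and let $T'$ be the restriction of the multiplier $P^{-1}$ to $|\xi|>K/2$. Applying $T'$ to the equation for $\wt u$ shows that $\wt u-\bar u+T'(\wt V\wt u)$ is negligible in $\cW$. Thus, up to a negligible error in $\cW$,
\begin{equation}\label{eq:corrector}
\wt u=\sum_{j=0}^D(-T'\wt V)^j\bar u .
\end{equation}

\emph{Step 2: the response to $p_\eta$.} Let $\wt v=\cG(p_\eta\wt u)$. By the localization principle, $\wt v$ is negligible outside $7B$, and $\wt v-\cG(e^{i\eta\cdot x}\wt u)$ is negligible on $3B$. Up to a negligible error in $L^2$, the spectrum of $\wt v$ lies within $D^{12}$ of $\eta+K\Z e_1$. So $J_h\wt v$ is negligible.

Let $v\in\HH_0(\Omega)$ solve the coercive problem $(A_h+\lambda_h+q)v=p_\eta u$. By Lemma \ref{lem:max} with $O=\Omega$, the difference $v-\wt v$ is negligible in $L^\infty(\R^n)$. Its $L^2$ norm is $D^{O(1)}$, so it is negligible in $L^4$. The kernel of $J_h$ has $L^{4/3}$ norm $D^{O(1)}$, and therefore $J_hv$ is negligible. Since $R_q(p_\eta u)=v+R_q(J_hv)$, we conclude that $R_q(p_\eta u)-\wt v$ is negligible in $\Omega$. This proves (i).

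\emph{Step 3: symbols.} Fix $x\in3B$ and write
\[
\bar u(y)=\int e^{i(y-x)\cdot\xi}\,d\fm(\xi),\qquad\wt V(y)=\int e^{i(y-x)\cdot\xi}\,d\nu(\xi).
\]
The measure $\fm$ is supported in $|\xi|\le2D^{11}$ and has total variation $D^{O(1)}$, while $\nu$ has bounded total variation. Let $F(\xi)=(\log(\xi\cdot\xi)+q_*)^{-1}$ and $F^\sharp=F1_{|\xi|>K/2}$. For $|\xi|\ge D^{12}$ the symbol of $P^{-1}$ differs negligibly from $F$. By \eqref{eq:corrector} and Step 2, up to negligible errors,
\begin{equation}\label{eq:repr}
u(x)=\int\Psi_x(\xi)\,d\fm(\xi),\qquad e^{-i\eta\cdot x}R_q(p_\eta u)(x)=\int\Phi(\eta,\xi)\,d\fm(\xi),
\end{equation}
where
\begin{align*}
\Psi_x(\xi)&=\sum_{j=0}^D(-1)^j\int\prod_{i=1}^jF^\sharp(\xi+s_i)\,d\nu^{\otimes j},\\
\Phi(\eta,\xi)&=\sum_{j,k=0}^D(-1)^{j+k}\int\prod_{i=1}^jF^\sharp(\xi+s_i)\prod_{i=j}^{j+k}F(\xi+\eta+s_i)\,d\nu^{\otimes(j+k)}.
\end{align*}
Here $s_i$ is the sum of the first $i$ integration variables. Thus $s_i=m_iKe_1+O(D^{11})$ with $m_i\in\Z$, and a factor $F^\sharp$ is zero exactly when $m_i=0$.

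We continue each factor analytically to
\begin{equation}\label{eq:domain}
\begin{gathered}
\eta=e^z\omega,\qquad D^{N_1}\le|e^z|\le D^{N_2},\qquad|\Im z|\le8,\\
\xi=\varsigma\omega',\qquad\varsigma\in\mathbb C,\qquad|\varsigma|\le(1-1/D)|e^z|,
\end{gathered}
\end{equation}
where $\omega,\omega'\in\mathbb S^{n-1}$. If $\omega\cdot\omega'=\cos\alpha$, then
\[
(\xi+\eta)\cdot(\xi+\eta)=e^{2z}(1+\varsigma e^{i\alpha-z})(1+\varsigma e^{-i\alpha-z}),
\]
which has modulus at least $|e^{2z}|D^{-2}$. So the continuation exists, and all factors are $O(1/\log D)$. A factor with $m_i\ne0$ equals $(2\log|m_iK|+q_*)^{-1}+O(D^{N_2}/K)$. A factor $F$ with $m_i=0$ equals $F(\xi+\eta)+O(D^{13-N_1})$.

Replace all factors by these main terms. The series converge geometrically, so the total errors have the same orders. The new series are truncated Neumann series for two problems on the circle $\R/2\pi\Z$, evaluated at $\theta=Kx_1$. To describe them, let
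\[
U(\theta)=1+\lambda^{-1}\tau(x)\cos\theta,\qquad V(\theta)=-\tau(x)\cos\theta/U(\theta).
\]
Let $\mathcal L$ multiply $e^{im\theta}$ by $2\log|mK|+q_*$ if $m\neq0$, and by $0$ if $m=0$. Denote the mean value by $[\,\cdot\,]$.

The series for $\Psi_x$ gives the unique function of mean $1$ that $\mathcal L+V$ maps to a constant. This function is $U$, since $(\mathcal L+V)U=0$. The series for $\Phi$ gives the solution $Y$ of
\[
(\mathcal L+V)Y+[Y]/F(\xi+\eta)=U .
\]
Pairing with $U$ yields $[Y]=[U^2]F(\xi+\eta)$. Then $Y_1=Y-[Y]U$ has mean zero and solves $(\mathcal L+V)Y_1=U-[U^2]$. Hence $Y_1=O(1/\lambda)$, and $Y_1$ does not depend on $\xi$ or $\eta$. As $N_0\ge N_1+N_2$, we have shown that on \eqref{eq:domain}
\begin{equation}\label{eq:symbols}
\begin{aligned}
\Psi_x(\xi)&=U_\tau(x)+O(D^{N_2}/K),\\
\Phi(\eta,\xi)&=c_1F(\xi+\eta)+c_2+O(D^{13-N_1}),
\end{aligned}
\end{equation}
with numbers $c_1\in[\frac12,2]$ and $|c_2|\le1$ that are independent of $\xi$ and $\eta$.

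\emph{Step 4: the moments of $\fm$.} Put
\[
b_{lj\iota}=\int|\xi|^{2j}Y_{l\iota}(\xi)\,d\fm,\qquad H(\mu)=\sigma+\Big(\sum_{l+2j\le D}\sum_\iota\mu^{-2(l+2j)}|b_{lj\iota}|^2\Big)^{1/2}.
\]
Let $\mu\ge D^{N_1}$. Suppose that $\psi$ is holomorphic near $0\in\mathbb C^n$, and extends holomorphically with $|\psi|\le1$ to every disc $\{\varsigma\omega':|\varsigma|\le(1-1/D)\mu\}$. Its Taylor remainder after degree $D$ is negligible on $\supp\fm$. Expand the Taylor polynomial in the basis $|\xi|^{2j}Y_{l\iota}$. Parseval's identity in $(\arg\varsigma,\omega')$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:upperH}
\Big|\int\psi\,d\fm\Big|\le CH(\mu).
\end{equation}

We next prove a converse at the same radius $\mu\le D^{N_2}$. Let $\Theta_0(z,\omega)$ be the integral against $\fm$ of the Taylor polynomial of degree $D$ of $\xi\mapsto F(\xi+e^z\omega)$. From $F(\xi)=\int_0^\infty e^{-q_*t}(\xi\cdot\xi)^{-t}dt$ and \eqref{eq:gegen} we get
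\begin{gather*}
\Theta_0(z,\omega)=\sum_{l+2j\le D}\sum_\iota(-1)^l\rho_{lj}(z)e^{-(l+2j)z}b_{lj\iota}Y_{l\iota}(\omega),\\
\rho_{lj}(z)=\int_0^\infty e^{-(2z+q_*)t}\kappa_{lj}(t)\,dt .
\end{gather*}
The explicit formula shows that $\kappa_{lj}(t)=C_{lj}t^m\prod_i(1+t/\alpha_i)$, where $m\in\{0,1,2\}$, $|C_{lj}|\ge cD^{-n}$ and $\sum_i|\alpha_i|^{-1}\le C(n)\log D$. The product differs from $1$ by at most $e^{C(n)t\log D}-1$. Consequently
\begin{gather*}
\rho_{lj}(\log\mu+i\theta)=\frac{C_{lj}\,m!}{(2\log\mu+q_*)^{m+1}}\big(1+r_{lj}(\theta)\big),\\
\|r_{lj}\|_{C^1[0,2\pi]}\le C(n)/N_1 .
\end{gather*}
Write $r_{lj}(\theta)=r_{lj}(0)+\int_0^\theta r_{lj}'$. By Minkowski's inequality and Parseval's identity, any numbers $d_j$ satisfy
\[
\Big\|\sum_jd_jr_{lj}(\theta)e^{-2ij\theta}\Big\|_{L^2(0,2\pi)}\le\frac{C(n)}{N_1}\Big(\sum_j|d_j|^2\Big)^{1/2}.
\]
For large $N_1$ the terms $r_{lj}$ can therefore be absorbed. Let $\|\cdot\|_\mu$ be the $L^2$ norm over $z\in\log\mu+i[0,2\pi]$ and $\omega\in\mathbb S^{n-1}$. We obtain
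\begin{equation}\label{eq:lowerH}
H(\mu)\le\sigma+D^{n+1}\|\Theta_0\|_\mu .
\end{equation}

Now consider the function
\[
\Theta(z,\omega)=\int\Big(\Phi(e^z\omega,\xi)-\frac{c_2}{U_\tau(x)}\Psi_x(\xi)\Big)\,d\fm(\xi),
\]
which is holomorphic in $z$. By \eqref{eq:symbols} and \eqref{eq:upperH},
\[
|\Theta|\le CH(|e^z|),\qquad|\Theta-c_1\Theta_0|\le CD^{13-N_1}H(|e^z|).
\]
Fix $N_1\ge n+20$ so large that \eqref{eq:lowerH} holds. Then $H(\mu)\le2\sigma+CD^{n+1}\|\Theta\|_\mu$.

By \eqref{eq:repr}, the integral of $|\Theta|$ over real $z$ and over $\omega$ is at most $C\sigma$. Apply \eqref{eq:two} for each $\omega$ on the rectangle $|\Re z-\log\mu|<1$, $|\Im z|<8$, and then Jensen's inequality in $\omega$. This gives $\|\Theta\|_\mu\le C\sigma^\vartheta H(\mu/e)^{1-\vartheta}$ with an absolute constant $\vartheta$. Hence
\[
\frac{H(\mu)}\sigma\le D^{n+2}\Big(\frac{H(\mu/e)}\sigma\Big)^{1-\vartheta}\qquad\text{for }eD^{N_1}\le\mu\le D^{N_2}/e .
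\]
Initially $H(D^{N_1})/\sigma\le e^{3D}$, because $\sigma\ge e^{-2D}$. Set $N_2=N_1+1+1/\vartheta$ and iterate $\lceil\vartheta^{-1}\log D\rceil$ times. Since $H$ is nonincreasing, we arrive at
\begin{equation}\label{eq:Hfinal}
H(D^{N_2})\le D^{O(1)}\sigma .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{eq:corrector}, $u(y)=\int e^{i(y-x)\cdot\xi}\Psi_y(\xi)\,d\fm$ up to a negligible error. For $|y-x|\le\pi/K$, the integrand is $U_\tau(y)+O(D^{N_2}/K)$ on the discs in \eqref{eq:domain} with $|e^z|=D^{N_2}$. So \eqref{eq:upperH} and \eqref{eq:Hfinal} give
\[
|u(y)-U_\tau(y)\bar u(x)|\le D^{O(1)}\sigma/K .
\]
This holds also for $y=x$, and (ii) follows.
\end{proof}

\subsection{The whole DN map}
Let $d=k_D^2\le CD^{2n}$. For $q$ as in \eqref{eq:family} define
\[
\cF(\tau,S)=\Big(\int_\Omega(R_q\cE f_i)\,\cE f_j\,dx\Big)_{i,j}.
\]
This map is bounded and holomorphic in $S$, and it takes values in $\R^d$ for real $S$. Let $u_i$ be the solution with exterior value $f_i$. The derivatives of $\cF$ with respect to the potential, in directions $p,p'\in L^\infty(\Omega)$, are
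\begin{equation}\label{eq:derivatives}
\p_p\cF_{ij}=-\int_\Omega pu_iu_j,\qquad\p_{p'}\p_p\cF_{ij}=\int_\Omega p\big(u_iR_q(p'u_j)+u_jR_q(p'u_i)\big).
\end{equation}

\begin{proposition}[Deformation with almost constant data]\label{prop:deform}
Let $N_0$ be large enough, depending only on $n$. For large $D$ there are $\tau^0\in\cT$, a real $S^0$, and a family of \emph{free} blocks covering $\Omega$ up to measure $O(1/D)$, with the following property. If $\tau^1\in\cT$ arises from $\tau^0$ by changing the coefficients of free blocks only, then there is a real $S^1$ with
\[
\|S^1\|_\infty\le C/D,\qquad|\cF(\tau^1,S^1)-\cF(\tau^0,S^0)|\le e^{-D}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the controls.} A \emph{control} is a pair $(p,v)$, where $p\in L^\infty(\Omega)$ is supported in one block, $\|p\|_\infty\le1$, $v\in\R^d$ and $|v|\le1$. Its \emph{column} is the vector $\p_p\cF+e^{-D}v$. For a $d$-tuple $I$ of controls, let $X_I(\tau,S)$ be the determinant of their columns. On the family \eqref{eq:family} we have $|X_I|\le(Cd)^d\le\frac12e^{dD}$.

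Let $\#(S)$ be the number of blocks on which $S$ is not a.e.\ zero, and let $M=D^{2n+2}$. Consider the supremum of
\[
|X_I(\tau,S)|\exp\big(-\#(S)/d-M\|S\|_\infty\big)
\]
over all $I$, all $\tau\in\cT$ and all real $S$ with $\|S\|_\infty\le\delta_0$. Taking $S=0$ and the controls $(0,e_i)$ shows that it is at least $e^{-dD}$. Choose $I^0=((p_i,v_i))_{i\le d}$, $\tau^0$ and $S^0$ attaining at least half of the supremum, and put $X_0=|X_{I^0}(\tau^0,S^0)|$. Then
\[
X_0\ge\tfrac12e^{-dD},\qquad\#(S^0)\le2d^2D,\qquad\|S^0\|_\infty\le2dD/M\le C/D .
\]
Moreover, by this choice,
\begin{equation}\label{eq:maxvol}
|X_I(\tau,S)|\le2e^4X_0\qquad\text{for all }I\text{ and all }\tau\in\cT,
\end{equation}
whenever $S-S^0$ is real, is supported in at most $2d$ blocks, and satisfies $\|S-S^0\|_\infty\le2/M$.

Call a block \emph{active} if $S^0$ or some $p_i$ is not a.e.\ zero on it. The active blocks have total volume at most $3d^2D^{1-6n}\le C/D$. Call $B$ \emph{free} if $9B\subset\Omega$ and $9B$ contains no active block. The free blocks cover $\Omega$ up to measure $O(1/D)$.

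Put $\rho=1/(dM)$. We shall use the following estimate. Suppose that $g$ is holomorphic with $|g|\le e^{dD}$ in $|z|<\delta_0$, and that $|g|\le m$ on $[-\rho/2,\rho/2]$, where $m\ge X_0/K$. Then
\begin{equation}\label{eq:markov}
|g'(0)|\le CM^2m/\rho\le D^{O(1)}m .
\end{equation}
Indeed, the Taylor polynomial of degree $M$ approximates $g$ within $m$ on this interval, and Markov's inequality applies to it.

For $\theta\in[0,1]$ and $y\in[-\rho,\rho]^d$ let
\[
G(\theta,y)=\cF\Big((1-\theta)\tau^0+\theta\tau^1,\ S^0+\sum_iy_ip_i\Big)+e^{-D}\sum_iy_iv_i .
\]
Let $X=\det\p_yG$, which is $X_{I^0}$ at the corresponding point. Let $Z_i$ be the determinant obtained by replacing the $i$th column of $\p_yG$ by $\p_\theta G$.

\emph{Step 2: the determinants $Z_i$ are small.} We claim that
\begin{equation}\label{eq:Z}
|Z_i(\theta,y)|\le\kappa X_0,\qquad\text{where }1/K\le\kappa\le D^{O(1)}/K .
\end{equation}
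Fix $i$, $\theta$ and $y$. Define $A\in\R^d$ by requiring that $X_0\,A\cdot v$ be the determinant of $\p_yG$ with its $i$th column replaced by $v$. Put
\[
\gamma(x,x')=\tfrac12\sum_{j,l}(A_{jl}+A_{lj})u_j(x)u_l(x') .
\]
Apply \eqref{eq:maxvol} with the $i$th control of $I^0$ replaced by $(0,v)$, and then by $(p,0)$. By \eqref{eq:derivatives}, this gives for every block $B'\subset\Omega$
\begin{equation}\label{eq:diag}
|A|\le Ce^D,\qquad\int_{B'}|\gamma(x,x)|\,dx\le C .
\end{equation}

Let $B$ be free, and let $p'$ be the real or imaginary part of $p_\eta=\zeta_Be^{i\eta\cdot x}$ with $\eta\in\mathcal A$. It is supported in $5^n\le d$ blocks. Let $I$ be $I^0$ with its $i$th control replaced by $(p,0)$. By \eqref{eq:maxvol} and \eqref{eq:markov}, $|\p_{p'}X_I|\le D^{O(1)}X_0$.

This derivative is the sum of $X_0\,A\cdot\p_{p'}\p_p\cF$ and of $d-1$ determinants in which the $j$th column, $j\ne i$, has been replaced by $\p_{p'}\p_{p_j}\cF$. Since $p_j=0$ on $9B$, Proposition \ref{prop:key}(i) shows that this vector has length at most $e^{-D}$. It is therefore the column of a control, and \eqref{eq:maxvol} bounds each of these determinants by $CX_0$. Hence $|A\cdot\p_{p'}\p_p\cF|\le D^{O(1)}$. As $p$ is arbitrary, \eqref{eq:derivatives} yields
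\begin{equation}\label{eq:hess}
\int_{3B}\big|R_q\big(p_\eta\gamma(x,\cdot)\big)(x)\big|\,dx\le D^{O(1)} .
\end{equation}

For fixed $x\in3B$, the function $e^{-2D}\gamma(x,\cdot)$ is a solution whose exterior value is bounded by $1$. Put $\gamma^\flat(x,x')=\gamma(x,x')/(U_\tau(x)U_\tau(x'))$, where $\tau=(1-\theta)\tau^0+\theta\tau^1$. By Proposition \ref{prop:key}(ii), \eqref{eq:diag} and \eqref{eq:hess}, there is a function $\sigma$ such that
\[
|\gamma^\flat(x,x')-\gamma^\flat(x,x)|\le\frac{\sigma(x)}K\quad\text{for }|x'-x|\le\frac\pi K,\qquad\int_{3B}\sigma\,dx\le D^{O(1)} .
\]
Since $\gamma^\flat$ is symmetric, such points $x,x'\in3B$ satisfy
\[
|\gamma^\flat(x',x')-\gamma^\flat(x,x)|\le(\sigma(x)+\sigma(x'))/K .
\]
The translation $x'=x+\pi e_1/K$ reverses the sign of $\cos(Kx_1)$ and changes $\chi_B$ by at most $CD^6/K$. Therefore
\[
\Big|\int\chi_B(x)\cos(Kx_1)\gamma^\flat(x,x)\,dx\Big|\le\frac{D^{O(1)}}K .
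\]
By \eqref{eq:derivatives} and the formula for $\p V_\tau/\p\tau$, the number $Z_i/X_0=A\cdot\p_\theta G$ is the sum of these integrals over the free blocks, with coefficients $t_B^1-t_B^0$. There are at most $CD^{6n}$ such blocks, so \eqref{eq:Z} follows.

\emph{Step 3: the deformation.} The form $dG_1\wedge\dots\wedge dG_d$ is closed, which means that $\p_\theta X=\sum_i\p_{y_i}Z_i$. Apply \eqref{eq:markov} to $Z_i$ and to $X$, using \eqref{eq:Z} and \eqref{eq:maxvol}. We get
\[
|\p_\theta X(\theta,0)|\le D^{O(1)}\kappa X_0,\qquad|\nabla_yX(\theta,y)|\le D^{O(1)}X_0\quad\text{for }|y|_\infty\le\rho/2 .
\]
The exponents here and in \eqref{eq:Z} do not depend on $N_0$, and $|X(0,0)|=X_0$. So we can fix $N_0=N_0(n)$ such that $3\kappa\le\rho/2$ and $|X|\ge X_0/2$ on $[0,1]\times[-3\kappa,3\kappa]^d$.

The solution of $y_i'=-Z_i/X$, $y(0)=0$, then exists on $[0,1]$ and satisfies $|y|_\infty\le2\kappa$. By Cramer's rule, $G(\theta,y(\theta))$ is constant. Since $\sum_i|y_i(1)|\le1/M$, the function $S^1=S^0+\sum_iy_i(1)p_i$ has the required properties.
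\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(ii)]
Choose continuous functions $t_\pm:\overline\Omega\to[0,\beta]$ with
\[
\int_\Omega(t_+^2-t_-^2)\phi\,dx\ge\tfrac12\beta^2\|\phi\|_{L^1(\Omega)} .
\]
Define $\tau^\pm\in\cT$ from $\tau^0$ by giving each free block the value of $t_\pm$ at its center as coefficient. Then $\tau^\pm\to t_\pm$ in measure as $D\to\infty$. Let $S^\pm$ be the functions provided by Proposition \ref{prop:deform}, and put $q_\pm=q_*+V_{\tau^\pm}+S^\pm$. For large $D$ these potentials are nonresonant and belong to $\cQ$. By \eqref{eq:DN} and \eqref{eq:rank},
\[
\|\Lambda_{q_+}-\Lambda_{q_-}\|_{L^2(W_1)\to L^2(W_2)}\le|\cF(\tau^+,S^+)-\cF(\tau^-,S^-)|+Ce^{-D}\le Ce^{-D}.
\]

On the other hand, \eqref{eq:V} gives
\[
V_\tau=-\tau\cos(Kx_1)+\frac{\tau^2}{2\lambda}\big(1+\cos(2Kx_1)\big)+O(\lambda^{-2}).
\]
A translation by half a period shows that the integrals of the two oscillating terms against $\phi$ are $O(K^{-\min(s,1)}+D^6/K)$. Since $\lambda=2N_0\log D+q_*$, we conclude that
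\[
\lim_{D\to\infty}\log D\int_\Omega(q_+-q_-)\phi\,dx=\frac1{4N_0}\int_\Omega(t_+^2-t_-^2)\phi\,dx\ge\frac{(b-a)^2}{128N_0}\|\phi\|_{L^1(\Omega)} .
\]
This is the lower bound, with $c(n)=1/(128N_0)$.
\end{proof}

\end{document}
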